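\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Random wild translation surfaces\\ and the threshold for unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
On a finite translation surface, the geodesic flow is uniquely ergodic in almost every direction. We determine when this survives the creation of wild singularities at random.

We cut a finite translation surface along a segment and reglue the two sides along randomly placed arcs of prescribed, regularly varying lengths $\ell_n$. The result has finite area and infinite genus. We prove that almost surely its flow is uniquely ergodic in almost every direction if and only if $\sum_n(\sum_{i\ge n}\ell_i)^2$ converges. For lengths proportional to $n^{-p}$, the threshold is $p=3/2$.
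\end{abstract}

Two facts underlie much of the theory of finite translation surfaces. The singularities determine the genus, and by the theorem of Kerckhoff, Masur, and Smillie \cite{KMS} the geodesic flow is uniquely ergodic in almost every direction. For surfaces with wild singularities, Randecker \cite{Ra} found a substitute for the first fact: under recurrence of the flow and a condition on short saddle connections, a wild singularity forces infinite genus. This article is about the second fact.

In a single direction, a surface of finite area and infinite genus can show very general behaviour, see Arnoux, Ornstein, and Weiss \cite{AOW} and Lindsey and Trevi\~no \cite{LT}. There are criteria for ergodicity and unique ergodicity by Trevi\~no \cite{T1,T2}, classifications of invariant measures in special directions by Hooper \cite{Ho}, results on rational directions by Bruin and Lukina \cite{BL}, and results on random finite covers by Hooper and Trevi\~no \cite{HT}. Unique ergodicity is topologically generic among Bratteli diagrams \cite{T2}, among staircases of infinite area by M\'alaga Sabogal and Troubetzkoy \cite{MST}, and among proper infinite interval exchanges by Fougeron and Schmidhuber \cite{FS}. Rafi and Randecker have announced a version of the Kerckhoff--Masur--Smillie theorem for essentially finite surfaces (the definition is in \cite[Section~5]{Ra}). For background we refer to \cite{DHV}.

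Topological genericity does not tell us what happens for given side lengths. In finite genus, Masur \cite{Ma} and Veech \cite{Ve} proved that unique ergodicity is typical in the sense of measure. We ask the corresponding question in infinite genus: we fix the side lengths and choose the gluing at random.

Let $M$ be a finite translation surface and $I\subseteq M$ an embedded closed horizontal segment of length $1$ without singularities. Fix positive numbers $\ell_1,\ell_2,\ldots$ with sum $1$ and put
\[
 \lambda_n=\sum_{i\ge n}\ell_i .
\]
Cut $M$ along $I$. In step $n$, choose an arc of length $\ell_n$ uniformly at random in what is left of each side of the cut, and glue the two arcs (see Definition~\ref{def_gluing}). Call the resulting surface $X$. Throughout, we assume
\begin{equation}\tag{R}
 n\ell_n/\lambda_n\longrightarrow\beta\in(0,\infty).
\end{equation}
By Karamata's theorem, this holds with $\beta=p-1$ if $(\ell_n)$ is regularly varying of index $-p<-1$.

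\begin{thm}\label{thm_main}
Almost surely, $X$ has infinite genus and a wild singularity, and for almost every direction $\theta$ the geodesic flow $F_\theta$ has the following properties.
\begin{enumerate}
 \item If $\sum\lambda_n^2<\infty$, then $F_\theta$ is uniquely ergodic.
 \item If $\sum\lambda_n^2=\infty$, then the area is still ergodic, but $F_\theta$ has uncountably many other ergodic invariant probability measures, including some of positive entropy.
\end{enumerate}
\end{thm}

\noindent
Invariant measures are always carried by trajectories that are defined for all time. The criterion does not depend on $M$ or $I$. It also applies to random infinite interval exchanges (Theorem~\ref{thm_iet}). For power laws there is a second transition at $p=2$, which concerns individual trajectories (Corollary~\ref{cor_power}). Exponentially decaying lengths, such as those of the baker's map surface, are excluded by (R).

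The series has a simple meaning. After $n$ steps, a typical orbit needs time of order $1/\lambda_n$ to travel from the unglued part of one side to that of the other. A proportion of order $\lambda_n$ of these orbits, on average, does so in bounded time. Two such orbits are glued to each other in step $n$ with probability of order $\lambda_n^2$. If this happens infinitely often, then short orbit segments can be assembled into new invariant measures. The main work is to show that nothing else can destroy unique ergodicity.

We use no renormalization of $X$. Choosing a system at random to control its dynamics goes back to Ornstein \cite{Or}. The form of the criterion recalls Shepp's condition for covering a circle by random arcs \cite{Sh}, and the merging of orbit segments is compared with the simplest mean-field model of coalescence (see Aldous \cite{Al}).

Section~\ref{sec_basics} introduces the random gluing and the orbit segments, called passages, that we follow. Section~\ref{sec_steps} describes how passages merge, and Section~\ref{sec_typical} estimates Birkhoff sums along most of them. Section~\ref{sec_knots} deals with orbits that cross the same arc twice. Section~\ref{sec_bounded} treats the convergent case and Section~\ref{sec_persistent} the divergent case. In Section~\ref{sec_main} we put the results together.

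\section{Basics on random gluings and their passages}\label{sec_basics}

We identify the lower side $I^-$ and the upper side $I^+$ of the cut with $[0,1)$. Unless stated otherwise, intervals and arcs are closed on the left and open on the right.

\begin{definition}[Random gluing]\label{def_gluing}
Put $C_1^\pm=I^\pm$. Suppose that $C_n^\pm\subseteq I^\pm$ are finite unions of intervals of total length $\lambda_n$. By pushing the intervals together and joining the two ends, we regard each of the two sets as a circle of length $\lambda_n$. In \emph{step $n$} we choose independent uniform points $u_n^\pm\in C_n^\pm$ and set
\[
 J_n^\pm=[u_n^\pm,u_n^\pm+\ell_n),\qquad C_{n+1}^\pm=C_n^\pm\setminus J_n^\pm,\qquad
 \Gamma(u_n^-+t)=u_n^++t\quad(0\le t<\ell_n).
\]
Each $J_n^-$ is a finite union of intervals of $I^-$ on which $\Gamma$ is a translation. The surface $X$ is obtained from the regular part of $M\setminus I$ by gluing the interiors of all these intervals to their images.
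\end{definition}

Let $\F_n$ be the $\sigma$-algebra generated by the steps before step $n$. We write $m_n$ for the normalized Lebesgue measure on $C_n^\pm$, and
\[
 \av{f}_n=\int_{C_n^+}f\,dm_n,\qquad \delta_n=\ell_n/\lambda_n=m_n(J_n^\pm).
\]
The letters $C$ and $c$ denote positive, nonrandom constants. By (R), $\delta_n$ is comparable to $1/n$. Since $\lambda_{n+1}=(1-\delta_n)\lambda_n$, for every $\epsilon>0$ and all $k\le n$ we have
\begin{equation}\label{eq_power}
 c_\epsilon (n/k)^{\beta-\epsilon}\le\lambda_k/\lambda_n\le C_\epsilon(n/k)^{\beta+\epsilon}.
\end{equation}
Summing $\delta_i/\lambda_i\le 1/\lambda_{i+1}-1/\lambda_i$ gives
\begin{equation}\label{eq_telescope}
 \sum_{i<n}\delta_i/\lambda_i\le1/\lambda_n .
\end{equation}

Until Section~\ref{sec_main}, we fix an arbitrary finite interval exchange $S\colon I^+\to I^-$ and study the infinite interval exchange $T=\Gamma\circ S$ on $I^+$. Later, $S$ will be a first return map of a flow on $M$.

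\begin{definition}[Passages]
An \emph{$n$-passage} is an orbit segment $x,Tx,\ldots,T^{r-1}x$ such that $x\in C_n^+$ and $r\geq1$ is minimal with $ST^{r-1}x\in C_n^-$. Its \emph{start} is $x$, its \emph{end} is $S_nx=ST^{r-1}x$, and its \emph{length} is $r_n(x)=r$. For a function $g$ on $I^+$, we let $g_n(x)$ be the sum of $g$ along this passage.
\end{definition}

\begin{lem}[Passages form a partition]
Almost surely, for every $n$, the $n$-passages have bounded length and partition $I^+$, and $S_n$ is a finite interval exchange from $C_n^+$ onto $C_n^-$.
\end{lem}

\begin{proof}
This is clear for $n=1$. Assume it for $n$, and let $\rho\colon C_n^-\to C_n^+$ be the rotation that takes $u_n^-$ to $u_n^+$. The $(n+1)$-passages correspond to the orbits of $\rho\circ S_n$ from the arc $C_{n+1}^+$ up to their first return to it. The first return map of a finite interval exchange to an arc is a finite interval exchange with bounded return time. The complement of these orbits is an invariant finite union of intervals.

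Athreya and Boshernitzan \cite{AB} proved that the composition of any finite interval exchange with almost every rotation is uniquely ergodic. Given $\F_n$, the angle of $\rho$ is uniform, so this complement is almost surely empty.
\end{proof}

In particular, we have Kac's formula
\begin{equation}\label{eq_kac}
 \av{g_n}_n=\av{g}_1/\lambda_n,\qquad \av{r_n}_n=1/\lambda_n .
\end{equation}

From now on, $g$ is a fixed step function on $I^+$. The next definition reduces statements about all passages to statements about finitely many.

\begin{definition}[Marks and strips]
Partition $I^+$ into finitely many intervals on which $S$ is a translation and $g$ is constant. Their left endpoints are the initial \emph{marks}. Step $n$ creates four more marks:
\[
 u_n^+,\qquad u_n^++\ell_n,\qquad S^{-1}(u_n^-),\qquad S^{-1}(u_n^-+\ell_n).
\]
Before step $n$ there are at most $Cn$ marks. The starts of the $n$-passages through them cut $C_n^+$ into intervals, which we call \emph{$n$-strips}.
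\end{definition}

The points of a strip travel together and use the same arcs at the same times. Hence $S_n$ is a translation on each $n$-strip, and $r_n$ and $g_n$ are constant there. The passage from the left endpoint of a strip contains a mark.

\section{Merging of passages}\label{sec_steps}

Every $(n+1)$-passage is a concatenation of $n$-passages. An $n$-passage receives a \emph{successor} in step $n$ if its end lies in $J_n^-$, and a \emph{predecessor} if its start lies in $J_n^+$.

\begin{definition}[Knots]
An $(n+1)$-passage is a \emph{knot} if it consists of three or more $n$-passages. If it consists of exactly two, we call them \emph{partners}.
\end{definition}

\begin{lem}[One step]\label{lem_step}
Condition on $\F_n$, and fix an $n$-passage, a function $h\ge0$ on $C_n^+$, and a set $B\subseteq C_n^+$.
\begin{enumerate}
 \item The passage is an $(n+1)$-passage with probability $(1-\delta_n)^2$. It receives a successor with probability $\delta_n$, and in that case the start of the successor has law $m_n$, even given $u_n^-$. The same holds for predecessors, given $u_n^+$.
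 \item The passage becomes part of a knot with probability at most $3\delta_n^2$. The expectation of $h$ at the start of its partner, taken as $0$ if there is none, is at most $2\delta_n\av{h}_n$.
 \item A mark created in step $n$ lies on a knot of this step with probability at most $2\delta_n$. With probability at most $2m_n(B)$, its $(n+1)$-passage is not a knot and contains an $n$-passage starting in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $u_n^+$ and $u_n^-$ are independent and uniform and $S_n$ preserves $m_n$. A passage in a knot has both a predecessor and a successor, or two consecutive successors, or two consecutive predecessors. Each case has probability $\delta_n^2$ by (i), and (ii) follows.

The marks $u_n^+$ and $S^{-1}(u_n^-)$ lie on the concatenation of the passage with end $u_n^-$ and the passage with start $u_n^+$. Both are uniformly distributed, and a further passage is attached on either side with probability $\delta_n$.

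The passage with start $u_n^++\ell_n$ is uniformly distributed and has no predecessor. Given $u_n^+$, it has a successor with probability $\delta_n$, and a successor starting in $B$ with probability $m_n(B\cap J_n^+)$. The mean of the last quantity is $\delta_nm_n(B)$. The fourth mark is symmetric. This proves (iii).
\end{proof}

\begin{lem}[Several steps]\label{lem_several}
Let $k\le n$. Choose a start according to $m_n$, and list the starts of the $k$-passages that make up its $n$-passage. Given $\F_k$, the law of this list is within $C(\lambda_k/\lambda_n)^2/k$ in total variation of the law of $(Y_1,\ldots,Y_G)$. Here the $Y_j$ have law $m_k$, the variable $G\geq1$ is geometric with mean $\lambda_k/\lambda_n$, and all are independent.
\end{lem}

\begin{proof}
We first treat one step. Condition on $\F_i$, write $\delta=\delta_i$, and perform step $i$. Choose $x_1,\ldots,x_N$ independently according to $m_{i+1}$, and decompose their passages into $i$-passages. We compare the resulting lists with $N$ independent lists of independent $m_i$-distributed points, each list having $l$ entries with probability $(1-\delta)\delta^{l-1}$. We claim that the distance between the two laws is at most $5N^2\delta^2$. We may assume $N\delta\le1/2$.

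With respect to independent uniform choices, the law of $(x_1,\ldots,x_N,u_i^+,u_i^-)$ has density $(1-\delta)^{-N}$ where no $x_j$ lies in $J_i^+$, and $0$ elsewhere. On the outcomes where all lists have one entry, the first law therefore has density at least $(1-\delta)^{-N}(1-N\delta)^2$ with respect to $m_i^N$. The second has density $(1-\delta)^N$. Both are at least $1-N\delta-2N^2\delta^2$.

Next consider the outcomes where list $j$ has two entries and the others have one. For independent uniform choices, the event $S_ix_j\in J_i^-$ gives the $N+1$ starts the measure $\delta\, m_i^{N+1}$. The part where some $x_l$ lies in $J_i^+$, or a further end lies in $J_i^-$, has mass at most $2N\delta^2$. The second law has density $\delta(1-\delta)^N$ on these outcomes. So the two laws have common mass at least $\delta-3N\delta^2$ there. Adding up all the common masses proves the claim.

Now apply the claim for $i=n-1,\ldots,k$. A geometric sum of independent geometric variables is geometric, and the means multiply. Thus $N$ is each time geometric with mean at most $\lambda_k/\lambda_n$, and the total error is at most $10(\lambda_k/\lambda_n)^2\sum_{i\ge k}\delta_i^2$.
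\end{proof}

\begin{lem}[Marks do not cluster]\label{lem_cluster}
Let $k\le n$, and let $d$ be the number of marks created in steps $k,\ldots,n-1$ whose $n$-passage ends in $J_n^-$. Then $\E[d^2\mid\F_k]\le C$. The same holds for starts in $J_n^+$.
\end{lem}

\begin{proof}
By symmetry we only consider ends. All probabilities are conditional on $\F_k$. Take a mark $z'$ created in step $j\geq k$ and an older mark $z$. For $i>j$, let $D_i\in\mathbb R/\mathbb Z$ be the difference of the ends of their $i$-passages on the circle $C_i^-$, rescaled to length $1$. We will declare the pair \emph{spoiled} on certain rare events. We show by induction that the law of $D_i$, restricted to the event that the pair is not spoiled before step $i$, has density at most $1$.

In step $j$, the passage through $z'$ arrives at one of the points $S_ju_j^+$, $S_j(u_j^++\ell_j)$, $u_j^-+\ell_j$. The pair is spoiled if this point, or the end belonging to $z$, lies in $J_j^-$. This has probability at most $2\delta_j$. The first two points are uniform given $u_j^-$, and the third is uniformly placed relative to the end belonging to $z$. So the assertion holds for $i=j+1$.

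In a step $i>j$, the pair is spoiled if both ends lie in $J_i^-$, or if one of the passages receives two consecutive successors. By induction, this has probability at most $3\delta_i^2$. There remain two cases.

If neither end lies in $J_i^-$, then $D_{i+1}$ is a function of $D_i$ and the position of $J_i^-$ relative to the first end, which is uniform and independent of $D_i$. Two independent uniform points that avoid an arc are independent and uniform in its complement. Hence this case contributes density at most $(1-\delta_i)^2$. If exactly one end lies in $J_i^-$, it is replaced by an independent uniform point. This contributes density at most $2\delta_i(1-\delta_i)$. The sum is at most $1$, which completes the induction.

So the pair is ever spoiled with probability at most $C/j$, and both ends lie in $J_n^-$ with probability at most $\delta_n^2+C\delta_n/j\le C\delta_n/j$. For each $j$ there are at most $Cj$ such pairs. There are also at most $16n$ ordered pairs of marks created in the same step, and each contributes at most $\delta_n$. The total is at most $Cn\delta_n\le C$.
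\end{proof}

\section{Birkhoff sums along typical passages}\label{sec_typical}

In Sections~\ref{sec_typical} to \ref{sec_bounded} we assume that $|g|\le1$ and $\av{g}_1=-\kappa<0$. We call an $n$-passage, or an $n$-strip, \emph{positive} if $g_n>0$ on it. We put
\[
 f_n(\epsilon)=m_n(\lambda_ng_n>-\epsilon),\qquad f_n=f_n(0).
\]

We have no bound on the length of a knot. However, knots are few, and each of them distorts the statistics only while the typical length $1/\lambda_n$ is comparable to its own. To express this, let $R_k(x)$ be the length of the $k$-passage through $x\in I^+$, let $\psi(t)=\min\{t,1/t\}$, and set
\[
 \eta=\frac1{3+8\beta},\quad k(n)=\lceil n^{1-\eta}\rceil,\quad
 \omega_n=\av{\psi(\lambda_nR_{k(n)})}_1,\quad t_n=m_1(\lambda_nR_{k(n)}>1).
\]

\begin{lem}[Long passages]\label{lem_long}
Almost surely $t_n\to0$, $\omega_n\to0$, and $\sum_n\omega_n^\gamma/n<\infty$ for every $\gamma\in(0,1)$. Moreover, $\limsup_n\E\, m_1(\lambda_nR_n>L)\le4/L$ for every $L>0$.
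\end{lem}

\begin{proof}
Let $\mathcal K$ be the collection of the strips, from all steps, that consist of knots. For $e\in\mathcal K$, let $r(e)$ be the length of its passages and $\alpha(e)$ the Lebesgue measure of their union. By Lemma~\ref{lem_step}, the expected number of such strips made in step $j$ is at most $Cj\delta_j^2+8\delta_j\le C/j$. The expected sum of their $\alpha(e)$ is at most $3\delta_j^2$. By H\"older's inequality, the expected sum of their $\alpha(e)^\gamma$ is at most $Cj^{-1-\gamma}$. Thus almost surely
\begin{equation}\label{eq_alpha}
 \sum_{e\in\mathcal K}\alpha(e)^\gamma<\infty .
\end{equation}

Let $\tau_k(x)$ be the length of the last knot through $x$ made before step $k$, or $1$ if there is none. Let $H_k(x)$ be the sum of the increments $R_{i+1}(x)-R_i(x)$ over those steps $i<k$ that do not make a knot through $x$. Then
\[
 \tau_k\le R_k\le\tau_k+H_k .
\]
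Lemma~\ref{lem_step}(ii), \eqref{eq_kac}, and \eqref{eq_telescope} give $\E\av{H_k}_1\le2/\lambda_k$. For $2^l\le n<2^{l+1}$, the quantity $\lambda_n\av{H_{k(n)}}_1$ is at most $\lambda_{2^l}\av{H_{k(2^{l+1})}}_1$, whose mean decays exponentially in $l$ by \eqref{eq_power}. So almost surely $\lambda_n\av{H_{k(n)}}_1=O(n^{-c})$.

As $\psi$ is $1$-Lipschitz, we obtain
\[
 \omega_n\le O(n^{-c})+\sum_{e\in\mathcal K}\alpha(e)\,\psi(\lambda_nr(e)).
\]
By \eqref{eq_power}, the sum $\sum_n\psi(\lambda_nr)^\gamma/n$ is bounded uniformly in $r$. Together with \eqref{eq_alpha}, this gives both claims on $\omega_n$. The other two claims follow from \eqref{eq_alpha} and the inequality
\[
 m_1(\lambda_nR_k>L)\le\frac{2\lambda_n\av{H_k}_1}{L}+\min\Big\{1,\sum_{r(e)>L/(2\lambda_n)}\alpha(e)\Big\},
\]
which holds whenever $2\lambda_n\le L$.
\end{proof}

\begin{lem}[Most passages have a negative sum]\label{lem_typical}
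Let $k=k(n)\le i\le n$ and $\epsilon\ge0$. On the event $t_n\le\kappa/4$,
\[
 \E[f_i(\epsilon)\mid\F_k]\le C\big(\epsilon+(n/i)^{1/2}\omega_n^\eta+n^{-1/2}\big).
\]
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem_several} between $k$ and $i$. Its error is at most $C(n/k)^{4\beta}/k\le Cn^{-1/2}$. It remains to bound the probability that $\xi_1+\dots+\xi_G>-\epsilon$. Here the $\xi_j$ are independent copies of $\xi=\lambda_ig_k(Y)$, the point $Y$ has law $m_k$, and $G$ is geometric with parameter $q=\lambda_i/\lambda_k$.

Put $\zeta=\lambda_ir_k(Y)\ge|\xi|$ and $w=(\lambda_i/\lambda_n)\omega_n$. For $b\ge1$ we have $\psi(bt)\le b\psi(t)$ and $\one_{bt>1}\le\one_{t>1}+b\psi(t)$. So Kac's formula gives
\[
 \E\xi=-q\kappa,\qquad \E\min\{\zeta^2,1\}=\E\zeta\psi(\zeta)\le qw,\qquad
 \E[\zeta\one_{\zeta>1}]\le q(t_n+w).
\]
We show that the probability is at most $C(\epsilon+w^\eta)$, which suffices by \eqref{eq_power}. We may assume $w\le\kappa/4$.

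Replace each $\xi_j$ by $\xi_j\one_{\zeta_j\le1}$. This changes the sum with probability at most $w$. The new summands have mean at most $-q\kappa/2$, and the sum of the centred summands has second moment at most $w$. Since $\PP(G\le x)\le qx$, for every $\epsilon'>0$ the original sum exceeds $-\epsilon'$ with probability at most
\[
 w+\PP(q\kappa G/2\le2\epsilon')+w/\epsilon'^2\le w+4\epsilon'/\kappa+w/\epsilon'^2 .
\]
Take $\epsilon'=\epsilon+w^{1/3}$ and use $\eta\leq 1/3$.
\end{proof}

\begin{cor}[Decay of the positive part]\label{cor_positive}
We have $\limsup_n\E f_n(\epsilon)\le C\epsilon$. Almost surely, $a_n=\lambda_n\av{(g_n)_+}_n$ tends to $0$.
\end{cor}

\begin{proof}
The first claim follows from the two lemmas by bounded convergence. Since $|g_n|\le r_n$, we have $a_n\le Lf_n+m_1(\lambda_nR_n>L)$ for every $L$. Hence $\E a_n\to0$. The sequence $(a_n)$ is nonincreasing because the positive part is subadditive.
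\end{proof}

\section{Positive passages and knots}\label{sec_knots}

A knot can run through the same strip any number of times, so it can turn a small positive sum into a huge one. The expected number of knotted strips in step $n$ is at most $C/n$, which is not summable. The estimates above improve this just enough for the knots that matter.

We will use the following form of the Borel--Cantelli lemma. If $(\mathcal H_n)$ is a filtration and $V_n\ge0$, then $\sum V_n<\infty$ almost surely on the event $\sum\E[V_n\mid\mathcal H_n]<\infty$. Indeed, the sum of the $V_n$ over those $n$ with $\sum_{i\le n}\E[V_i\mid\mathcal H_i]\le K$ has mean at most $K$.

\begin{prop}[Positive passages avoid knots]\label{prop_knots}
Almost surely, there are only finitely many $n$ such that step $n$ makes a knot containing a positive $n$-passage.
\end{prop}

\begin{proof}
Let $Z_n$ be the number of marks that exist before step $n$ and lie on positive $n$-passages. It bounds the number of positive $n$-strips. A positive $(n+1)$-passage contains a positive $n$-passage, so Lemma~\ref{lem_step} gives
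\begin{equation}\label{eq_Z}
 \E[Z_{n+1}\mid\F_n]\le Z_n+Cf_n+C/n,
\end{equation}
where the last term accounts for the knots.

Given $\F_n$, the arc $J_n^-$ contains the end of a positive passage with probability at most $b_n=f_n+\delta_nZ_n$. Let $k=k(n)$ and suppose $t_n\le\kappa/4$. We sum \eqref{eq_Z} from $k$ to $n-1$ and use $Z_k\le Ck$ and Lemma~\ref{lem_typical}. This yields
\[
 \E[b_n\mid\F_k]\le C(\omega_n^\eta+n^{-\eta}).
\]

A knot is made only if $J_n^+$ meets $S_n^{-1}(J_n^-)$. This set has measure $\delta_n$ and consists of at most $d+Ck$ arcs, with $d$ as in Lemma~\ref{lem_cluster}. Given $\F_n$ and $u_n^-$, a knot therefore has probability at most $\delta_n(d+Ck)$.

Consider the event that step $n$ makes a knot and that $J_n^-$ contains the end of a positive passage. By the Cauchy--Schwarz inequality and Lemma~\ref{lem_cluster}, its probability given $\F_k$ is at most
\[
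 \delta_n\,\E[b_n\mid\F_k]^{1/2}\,\E[d^2\mid\F_k]^{1/2}+\delta_n\E[\,2+d'\,;\,\mathcal E\mid\F_k].
\]
Here $\mathcal E$ is the event that $J_n^-$ contains the end of a positive passage, and we have replaced $Ck$ by the more precise count $2+d'$, where $d'$ is the number of marks older than step $k$ whose passage ends in $J_n^-$. We have $\E[d'\mid\F_k]\le Ck\delta_n\le Cn^{-\eta}$ and $\PP(\mathcal E\mid\F_k)\le\E[b_n\mid\F_k]$. So the probability is at most
\[
 \frac Cn\big(\omega_n^{\eta/2}+n^{-\eta/2}\big).
\]
The same bound holds for starts in $J_n^+$. Every $n$-passage in a knot has its start in $J_n^+$ or its end in $J_n^-$. By Lemma~\ref{lem_long}, the bounds apply for all large $n$ and are summable. We conclude with the Borel--Cantelli lemma for $\mathcal H_n=\F_{k(n)}$.
\end{proof}

\section{Criterion for bounded Birkhoff sums}\label{sec_bounded}

We now pass from most passages to all passages.

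\begin{prop}[Bounded sums]\label{prop_bounded}
If $\sum\lambda_n^2<\infty$, then almost surely $\sup_n\max g_n<\infty$. If $\sum\lambda_n<\infty$, then almost surely $\max g_n\le0$ for all large $n$.
\end{prop}

The proof rests on a sharp bound for the proportion of positive passages.

\begin{lem}[Proportion of positive passages]\label{lem_sharp}
Almost surely $f_n=O(\lambda_n)$, and $m_n(g_n\ge-D)\to0$ for every $D$.
\end{lem}

\begin{proof}
Let $\G_{j,n}$ be the event that no step $i$ with $j\le i<n$ makes a knot containing a positive $i$-passage. By Proposition~\ref{prop_knots}, $\PP(\G_{j,\infty})\to1$.

\emph{Step 1: Making an exponential moment small.} Fix $K\ge1$ and $j<n$, and put
\[
 s=K\lambda_n,\qquad \varphi_i=e^{s(g_i)_+}-1,\qquad A_i=\av{\varphi_i}_i .
\]
If partners with starts $x,y$ are joined, the value of $\varphi_{i+1}$ is at most $\varphi_i(x)+\varphi_i(y)+\varphi_i(x)\varphi_i(y)$. On a knot without positive passages it is $0$. So by Lemma~\ref{lem_step}(i), the process $B_i=\one_{\G_{j,i}}\lambda_iA_i/\lambda_n$ satisfies
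\[
 \E[B_{i+1}\mid\F_i]\le B_i(1+\delta_iA_i).
\]
As long as $B_i\le1$, we can replace $A_i$ here by $\lambda_n/\lambda_i$. By \eqref{eq_telescope}, the product of the resulting factors over $i<n$ is at most $e$. The maximal inequality for supermartingales gives
\[
 \PP\big(\max_{j\le i\le n}B_i>\epsilon\mid\F_j\big)\le eB_j/\epsilon\qquad(0<\epsilon\le1).
\]
For fixed $j$ we have $B_j\to Ka_j$ as $n\to\infty$. Letting first $n$ and then $j$ tend to infinity, we see from Corollary~\ref{cor_positive} that $A_n\to0$ in probability.

Now put $U_i=\av{e^{sg_i}}_i$. Then $U_n\le A_n+f_n(K^{-1/2})+e^{-\sqrt K}$. Given a small $\epsilon>0$, Corollary~\ref{cor_positive} lets us choose $K$ and then $n$ such that
\[
 \PP(U_n>\epsilon)\le\epsilon,\qquad\PP(\G_{n,\infty})\ge1-\epsilon,\qquad2\sum_{i\ge n}\delta_i^2\le\epsilon .
\]
We keep this $n$ and this $s$ fixed.

\emph{Step 2: The moment stays small.} For $i\geq n$, we count separately the unchanged passages, the pairs of partners, and the knots. On a knot without positive passages we have $e^{sg_{i+1}}\le1$. If $U_i\le1/4$, this gives
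\[
 \E[U_{i+1}\one_{\G_{i,i+1}}\mid\F_i]\le\frac{(1-\delta_i)^2U_i+\delta_iU_i^2+\delta_i^2}{1-\delta_i}
 \le U_i-\tfrac12\delta_iU_i+2\delta_i^2 .
\]
Therefore the process
\[
 U_i\one_{\G_{n,i}}+\tfrac12\sum_{n\le l<i}\delta_lU_l\one_{\G_{n,l}}+2\sum_{l\ge i}\delta_l^2,
\]
stopped when $U_i$ exceeds $1/4$, is a nonnegative supermartingale. By the maximal inequality and the convergence theorem, the following holds with probability at least $1-10\epsilon$: the event $\G_{n,\infty}$ occurs, $U_i$ converges, and $\sum\delta_iU_i<\infty$. As $\sum\delta_i=\infty$, the limit is $0$. So on this event $m_i(g_i\ge-D)\le e^{sD}U_i\to0$.

\emph{Step 3: The positive passages.} Let $V_i=\av{e^{sg_i}\one_{g_i>0}}_i\ge f_i$. A positive $(i+1)$-passage that is not a knot is a positive $i$-passage, possibly with a partner. By Lemma~\ref{lem_step},
\[
 \E\Big[\frac{V_{i+1}}{\lambda_{i+1}}\one_{\G_{i,i+1}}\Bigm|\F_i\Big]
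 \le\frac{V_i}{\lambda_i}\cdot\frac{(1-\delta_i)^2+2\delta_iU_i}{(1-\delta_i)^2}
 \le\frac{V_i}{\lambda_i}(1+8\delta_iU_i).
\]
So $\one_{\G_{n,i}}(V_i/\lambda_i)\prod_{n\le l<i}(1+8\delta_lU_l)^{-1}$ is a nonnegative supermartingale, and hence almost surely bounded. On the event from Step~2 we obtain $f_i=O(\lambda_i)$. Since $\epsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_bounded}]
Suppose that step $n$ glues a positive passage to a positive passage. Take the least $t\in[0,\ell_n)$ such that $u_n^-+t$ is the end of a positive passage and $u_n^++t$ is the start of one. Either $t=0$, or one of these two passages starts at the left endpoint of a positive strip. Given $\F_n$, such a gluing therefore has probability at most
\begin{equation}\label{eq_two}
 f_n^2+2\delta_nZ_nf_n .
\end{equation}
Fix $K$, and let $\mathcal E_n$ be the event that $f_i\le K\lambda_i$ for all $i\le n$. By \eqref{eq_Z}, $\E[Z_n\one_{\mathcal E_n}]\le C_K\sum_{i\le n}(\lambda_i+1/i)$. Since $\delta_n\lambda_n=\ell_n$, we get
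\[
 \E\sum_n\delta_nZ_nf_n\one_{\mathcal E_n}\le C_K\sum_n\ell_n\sum_{i\le n}(\lambda_i+1/i)=C_K\sum_i(\lambda_i^2+\lambda_i/i).
\]
If $\sum\lambda_n^2<\infty$, this is finite, and by Lemma~\ref{lem_sharp} the bounds \eqref{eq_two} are almost surely summable. Together with Proposition~\ref{prop_knots}, it follows that for large $n$ every $(n+1)$-passage contains at most one positive $n$-passage. So $\max(g_n)_+$ is eventually nonincreasing, and $D=\sup_n\max(g_n)_+$ is finite.

Now assume $\sum\lambda_n<\infty$. Say that a mark \emph{turns positive} in step $n$ if it lies on a positive $(n+1)$-passage and either is new or did not lie on a positive $n$-passage. Knots cause this only finitely often. Outside knots, the conditional expectation of the number of such marks is at most $Cf_n$ by Lemma~\ref{lem_step}, and this is summable. So from some step on, no mark turns positive.

On the other hand, $\sum\delta_n=\infty$ and $m_n(g_n<-D')\to1$ for every integer $D'$. By L\'evy's conditional Borel--Cantelli lemma, the passage through any given mark infinitely often receives a successor with $g_n<-D$. For large $n$, the resulting $(n+1)$-passage is not positive. Thus eventually $Z_n=0$, and there are no positive strips.
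\end{proof}

\section{Persistent passages and singular measures}\label{sec_persistent}

In this section we assume $\beta<1$, which by \eqref{eq_power} is the case if $\sum\lambda_n^2=\infty$. Then $\delta_n=o(\lambda_n)$ and $\sum\lambda_n=\infty$. We call an orbit \emph{regular} if it contains no mark.

\begin{prop}[Singular measures]\label{prop_singular}
If $\sum\lambda_n^2=\infty$, then almost surely $T$ has uncountably many ergodic invariant probability measures carried by regular orbits, including some of positive entropy.
\end{prop}

The measures are built from passages that stay unchanged in an unusually large number of steps.

\begin{definition}[Persistent sets]
A \emph{set of stage $j$} is an $\F_j$-measurable finite union of intervals $A\subseteq C_j^+$. The $j$-passages starting in $A$ are the \emph{passages of $A$}. For $n\ge j$, let $A^{(n)}\subseteq A$ consist of the starts of those that are still $n$-passages. We call $A$ \emph{persistent} if $m_n(A^{(n)})/\lambda_n$ has a positive limit.
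\end{definition}

\begin{lem}[Probability of persistence]\label{lem_persistent}
If $A$ is a set of stage $j$ and $w=j\,m_j(A)$, then
\[
 \PP(A\text{ is persistent}\mid\F_j)\ge w/(w+C).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem_step}(i), $W_n=m_n(A^{(n)})/\lambda_n$ is a martingale. The loss $m_n(A^{(n)}\setminus A^{(n+1)})$ is at most $2\delta_n$ and has conditional mean at most $2\delta_nm_n(A^{(n)})$. So the conditional variance of $W_{n+1}$ is at most $C\delta_n^2W_n/\lambda_n$. As $\beta<1$, \eqref{eq_power} gives $\sum_{n\ge j}\delta_n^2/\lambda_n\le C/(j\lambda_j)$. Given $\F_j$, the limit thus has mean $W_j$ and variance at most $CW_j/(j\lambda_j)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Let $A_0$ and $A_1$ be the first and the second third of $C_j^+$. Both are persistent with probability at least $1-C/j$. Almost surely this happens for some $j$, and we fix such a $j$ below. There are only countably many possibilities for this choice and for the later ones, so the almost sure statements hold for all of them at once.

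For two sets $A,B$ of stages at most $n$, let $(A*B)_n$ be the set of starts of the $n$-passages that consist of a passage of $A$ followed by a passage of $B$. It is a set of stage $n$.

\begin{lem}[Concatenation]\label{lem_concat}
Let $\sum\lambda_n^2=\infty$. Almost surely, if $A$ and $B$ are persistent, then $(A*B)_n$ is persistent for some $n$.
\end{lem}

\begin{proof}
Put $p_n=m_n(A^{(n)})$, $q_n=m_n(B^{(n)})$, and $w_n=n\,m_n((A*B)_n)$. A passage starting in $A^{(n)}$ receives a successor starting in $B^{(n)}$, and nothing else, with probability at least $\delta_n(q_n-2\delta_n)$. For large $n$ we have $(n+1)(1-\delta_n)\ge n$. Counting the unchanged and the new passages gives
\[
 \E[w_{n+1}\mid\F_n]\ge w_n+n\delta_np_n(q_n-2\delta_n)_+ .
\]
Also $w_{n+1}\le C(w_n+1)$.

Start this submartingale at any large time at which it is at most $1$, and stop it when it exceeds $1$. The stopped process is bounded, so the sum of its conditional mean increments is almost surely finite. If $A$ and $B$ are persistent, the last term above is comparable to $\lambda_n^2$ and is not summable. Hence $w_n>1$ infinitely often.

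At each such time, the event that some $(A*B)_i$ is persistent has conditional probability at least $1/(1+C)$ by Lemma~\ref{lem_persistent}. By L\'evy's zero-one law, this event occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_singular}]
Let $T_j=\Gamma\circ S_j$ be the map induced on $C_j^+$. We apply Lemma~\ref{lem_concat} to the two halves of a word. Inductively, for every word $v\in\{0,1\}^{2^i}$ we obtain a persistent set whose points visit $A_{v_1},\ldots,A_{v_{2^i}}$ in this order under $T_j$. Let $n_q$ be the largest stage used for the words of length at most $2^q$. If $l<2^i$ is not divisible by $2^q$, then the $l$th application of $T_j$ along such an orbit crosses an arc from a step before $n_q$.

Partition the domain of $T_j$ into intervals, finitely many for each arc. We require that on each interval $T_j$ is a translation, that the passages from its interior contain no mark, and that it lies in $A_0$, in $A_1$, or outside both. We code orbits by this countable alphabet.

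Let $\nu$ be a nonatomic ergodic measure of the shift on $\{0,1\}^{\mathbb Z}$. Take the initial words of length $2^i$ of a $\nu$-generic sequence, and code the corresponding orbit segments. For each $q$, all but a proportion $2^{-q}$ of the letters belong to a fixed finite set. So the empirical measures are tight. A limit is a shift-invariant probability measure $\hat\nu$ that factors onto $\nu$ and is carried by sequences all of whose finite subwords are itineraries.

For such a sequence $\sigma$, the points with itinerary $\sigma_{-N},\ldots,\sigma_N$ form a nondegenerate interval. Let $x(\sigma)$ be the least point in the intersection over $N$ of the closures of these intervals. If $x(\sigma)$ is an endpoint of $\sigma_0$, then $\sigma$ is determined by $\sigma_0$ and this endpoint, because different itineraries belong to disjoint intervals. As $\hat\nu$ has no atoms, we can discard these countably many sequences and their shifts. On the remaining sequences, $x$ is injective and conjugates the shift to $T_j$, and the orbits are regular.

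Passing to an ergodic component, we obtain an ergodic measure for $T_j$ whose coding by $A_0,A_1$ has law $\nu$. Since $r_j$ is bounded, it extends to an ergodic probability measure for $T$. Different $\nu$ give different measures. If $\nu$ is a nontrivial Bernoulli measure, the entropy is positive by Abramov's formula.
\end{proof}

To build a single trajectory, we only have to extend at one end. This needs less.

\begin{prop}[A trajectory that is not dense]\label{prop_notdense}
If $\beta<1$, then almost surely $T$ has a regular infinite forward orbit that avoids an interval.
\end{prop}

\begin{proof}
Call an $\F_n$-measurable finite union of intervals $D\subseteq C_n^-$ \emph{lasting} if the martingale $m_i(D\cap C_i^-)$ has a positive limit. Its conditional variances are at most $C\delta_i^2m_i(D\cap C_i^-)$. As in Lemma~\ref{lem_persistent}, $D$ is lasting with conditional probability at least $w/(w+C)$, where $w=n\,m_n(D)$.

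Given $D$, consider the passages of $A_0$ whose start is glued to a point of $D$ before step $n$. Let $D_n$ be the set of their ends that lie in $C_n^-$. Then $w_n=n\,m_n(D_n)$ satisfies $w_{n+1}\le C(w_n+1)$ and
\[
 \E[w_{n+1}\mid\F_n]\ge w_n+n\delta_n\,m_n(D\cap C_n^-)\,\big(m_n(A_0^{(n)})-\delta_n\big)_+ .
\]
If $D$ is lasting, the last term is comparable to $\lambda_n$ and is not summable. As in Lemma~\ref{lem_concat}, $w_n>1$ infinitely often.

Following the orbits backwards gives a piecewise translation $D_n\to D$. By shrinking its finitely many pieces, choose a finite union of closed intervals $D_n'\subseteq D_n$ of half the measure, on which this map is continuous and the orbit segments contain no mark of a step before $n$. By L\'evy's zero-one law, some $D_n'$ is lasting.

We start with $D=C_j^-$ and iterate. The successive sets pull back to a decreasing sequence of nonempty compact subsets of $C_j^-$. A common point is glued to the start of an infinite forward orbit, all of whose $j$-passages belong to $A_0$. Each of these passages has both ends glued at a finite step, after which no mark is created on it, so the orbit is regular. It avoids $A_1$.
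\end{proof}

\section{The threshold, its consequences, and the limits of the method}\label{sec_main}

We first collect the results for interval exchanges. Taking $S$ to be the identity gives a statement on the random map $\Gamma$ itself.

\begin{thm}[Random infinite interval exchanges]\label{thm_iet}
Let $S$ be any finite interval exchange, and assume \textup{(R)}. Almost surely, Lebesgue measure is ergodic for $T=\Gamma\circ S$, and $T$ is uniquely ergodic if and only if $\sum\lambda_n^2<\infty$. If $\sum\lambda_n<\infty$, then almost surely the Birkhoff averages of every Riemann integrable function converge to its integral, uniformly over all orbit segments.
\end{thm}

\begin{proof}
We apply the previous sections to all step functions $g$ with rational endpoints, rational values, and negative mean, scaled so that $|g|\le1$.

An invariant set $A$ is a union of $n$-passages up to a null set. So $\int_Ag\,dm_1\le a_n\to0$ by Corollary~\ref{cor_positive}. By approximation, $\int_Ag\,dm_1\le0$ for all bounded $g$ of negative mean. The choice $g=\one_A-b$ with $m_1(A)<b<1$ rules out $0<m_1(A)<1$. This proves ergodicity.

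Let $\sum\lambda_n^2<\infty$ and let $\mu$ be an invariant probability measure. The points of $\bigcap C_n^+$ have no preimage under $T$, so $\mu(C_n^+)\to0$. Decomposing orbits into $n$-passages and using Proposition~\ref{prop_bounded}, we find
\[
 \int g\,d\mu=\int_{C_n^+}g_n\,d\mu\le\mu(C_n^+)\,\sup_i\max(g_i)_+\longrightarrow0 .
\]
Thus $\int g\,d\mu\le0$ for all our $g$, which forces $\mu=m_1$. The converse is Proposition~\ref{prop_singular}.

If $\sum\lambda_n<\infty$, then $g_n\le0$ for some $n$. The sum of $g$ along any orbit segment is then at most $2\max r_n$. Approximating a Riemann integrable function from above and from below by step functions gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We start with the topology. Fix $q\geq1$. Given $\F_n$, the points $u_i^\pm$ with $n\le i<n+2q$ are within $Cq^2/n$ in total variation of independent uniform points. So with conditional probability bounded below, the $u_i^+$ appear on $I^+$ in the reverse of the order of the $u_i^-$ on $I^-$. Almost surely this happens for some $n$.

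Take a collar around the cut and add thin bands across the gluing just to the right of these $2q$ pairs of points. The bands are attached in the pattern of the opposite sides of a $4q$-gon, so we have a subsurface of genus $q$. Hence $X$ has infinite genus.

The metric completion of $X$ is compact, being a continuous image of the compact surface obtained by cutting $M$ along $I$. If all singularities were cone points of finite angle, the completion would be a closed surface, which is impossible. An infinite angle singularity needs infinite area. So some singularity is wild.

For all but countably many $\theta\in(0,\pi)$, the flow on $M$ is minimal (see \cite[Section~1]{MT}). Its first return map from $I^+$ to $I^-$ is a finite interval exchange $S_\theta$, with return time bounded above and away from $0$. We include among the initial marks all points whose trajectory hits a singularity of $M$ or an endpoint of $I$ before or at its return. Up to countably many singular trajectories, $F_\theta$ on $X$ is the suspension of $\Gamma\circ S_\theta$.

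For each such $\theta$, claims (i) and (ii) now hold almost surely by Theorem~\ref{thm_iet}, Proposition~\ref{prop_singular}, and Abramov's formula. The almost sure events used in the proofs are defined by countably many Borel functions of $\theta$ and the points $u_n^\pm$. By Fubini's theorem, almost surely they hold for almost every $\theta$. The downward directions follow by reversing time.
\end{proof}

For power laws, there are three regimes.

\begin{cor}[Polynomial side lengths]\label{cor_power}
Let $\ell_n$ be proportional to $n^{-p}$ with $p>1$. Almost surely, the following holds in almost every direction on $X$.
\begin{enumerate}
 \item If $p>2$, every trajectory that is defined for all positive times equidistributes with respect to the area.
 \item If $3/2<p<2$, the flow is uniquely ergodic, but some trajectory that is defined for all positive times is not dense.
 \item If $p\le3/2$, the area is ergodic, but there are uncountably many ergodic invariant probability measures.
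\end{enumerate}
\end{cor}

\begin{proof}
Here $\lambda_n$ is comparable to $n^{1-p}$ and $\beta=p-1$. The integral of a continuous function on the completion of $X$ along a trajectory from $I^+$ to $I^-$ is a Riemann integrable function of the starting point. So the claims follow from Theorem~\ref{thm_iet} and Propositions~\ref{prop_singular} and \ref{prop_notdense}, by suspension and Fubini's theorem as above.
\end{proof}

The criterion also resolves logarithmic corrections. If $\ell_n$ is proportional to $n^{-3/2}(\log(n+1))^{-q}$, then Theorem~\ref{thm_main} gives unique ergodicity exactly for $q>1/2$. At $p=2$ the flow is uniquely ergodic, but our arguments do not decide whether every infinite trajectory is dense.

Finally, we comment on the hypothesis (R). It ensures that the arc glued in step $n$ meets boundedly many strips on average, and this is why knots can be controlled. For exponentially decaying lengths, each arc covers a definite proportion of what remains, and Lemma~\ref{lem_several} is no longer available. The series in Theorem~\ref{thm_main} suggests unique ergodicity in that case too, but we do not prove it.

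\begin{thebibliography}{MST}

\bibitem[AB]{AB} J.~S. Athreya and M. Boshernitzan, \emph{Ergodic properties of compositions of interval exchange maps and rotations}, Nonlinearity 26 (2013); arXiv:1210.5013.

\bibitem[Al]{Al} D.~J. Aldous, \emph{Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists}, Bernoulli 5 (1999).

\bibitem[AOW]{AOW} P. Arnoux, D.~S. Ornstein, and B. Weiss, \emph{Cutting and stacking, interval exchanges and geometric models}, Israel J. Math. 50 (1985).

\bibitem[BL]{BL} H. Bruin and O. Lukina, \emph{Rotated odometers}, arXiv:2101.00868.

\bibitem[DHV]{DHV} V. Delecroix, P. Hubert, and F. Valdez, \emph{Infinite translation surfaces in the wild}, arXiv:2403.05424.

\bibitem[FS]{FS} C. Fougeron and S. Schmidhuber, \emph{Rauzy--Veech induction for infinite-type IETs}, arXiv:2606.30629.

\bibitem[Ho]{Ho} W.~P. Hooper, \emph{The invariant measures of some infinite interval exchange maps}, Geom. Topol. 19 (2015).

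\bibitem[HT]{HT} W.~P. Hooper and R. Trevi\~no, \emph{Indiscriminate covers of infinite translation surfaces are innocent, not devious}, arXiv:1503.00389.

\bibitem[KMS]{KMS} S. Kerckhoff, H. Masur, and J. Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. 124 (1986).

\bibitem[LT]{LT} K. Lindsey and R. Trevi\~no, \emph{Infinite type flat surface models of ergodic systems}, arXiv:1406.4807.

\bibitem[Ma]{Ma} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).

\bibitem[MST]{MST} A. M\'alaga Sabogal and S. Troubetzkoy, \emph{Unique ergodicity for infinite area translation surfaces}, arXiv:1908.04019.

\bibitem[MT]{MT} H. Masur and S. Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of Dynamical Systems, Vol.~1A, North-Holland, 2002.

\bibitem[Or]{Or} D.~S. Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symposium, Vol.~II, 1972.

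\bibitem[Ra]{Ra} A. Randecker, \emph{Wild translation surfaces and infinite genus}, Algebr. Geom. Topol. 18 (2018), 2661--2699.

\bibitem[Sh]{Sh} L.~A. Shepp, \emph{Covering the circle with random arcs}, Israel J. Math. 11 (1972).

\bibitem[T1]{T1} R. Trevi\~no, \emph{On the ergodicity of flat surfaces of finite area}, arXiv:1211.1313.

\bibitem[T2]{T2} R. Trevi\~no, \emph{Flat surfaces, Bratteli diagrams, and unique ergodicity \`a la Masur}, arXiv:1604.03572.

\bibitem[Ve]{Ve} W.~A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).

\end{thebibliography}
\end{document}
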